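\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}

\title{On irregular varieties with few $2$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct smooth projective threefolds of arbitrarily large irregularity $q$, without irrational pencils of genus $>1$, such that $h^{2,0}<\binom q2-q^2/259$. Thus abelian varieties and symmetric products of curves are not extremal for the Castelnuovo--de Franchis problem, even to leading order in $q$. It follows that on a surface without such pencils a fixed positive proportion of $\bigwedge^2H^0(\Omega^1)$ can map to zero in $H^0(K)$, for every large $q$. The examples are sections of compactified ball quotients attached to $\Q(\sqrt{-7})$.
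\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of irregularity $q$, and let
$$\rho_X\colon \textstyle\bigwedge^2H^0(\Omega^1_X)\to H^0(\Omega^2_X)$$
be the wedge product. The theorem of Castelnuovo and de Franchis says that $X$ has an irrational pencil of genus $>1$ exactly when $\ker\rho_X$ contains a nonzero decomposable tensor. When there is no such pencil, it gives $h^{2,0}(X)\ge\rk\rho_X\ge 2q-3$. A basic problem on irregular varieties is to find how small these two numbers can really be.

For abelian varieties, symmetric products of curves and the Fano surface of a cubic threefold, both numbers equal $\binom q2$. Varieties without pencils of genus $>1$ that do better have been hard to find. The known results are these:
\begin{itemize}
\item surfaces with $p_g=2q-3$ exist for $q=3$, where they are birational to symmetric squares (\cite{HP}, \cite{Pi}), and for $q=4$ (\cite{Sch});
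\item they do not exist for $q=5$, by Mendes Lopes, Pardini and Pirola (\cite{MPP}), or for $q\ge6$, by Du and Ling (\cite{DL});
\item further examples with $\ker\rho_X\ne0$ appear in \cite{BT} and \cite{BPS}, and the Stover surface, a ball quotient, has $q=\dim\ker\rho_X=7$ (\cite{DR}).
\end{itemize}

Products of such examples have kernels that grow linearly with $q$, and we know of no earlier family without pencils in which the growth is faster. The evidence therefore suggests an inequality $h^{2,0}\ge\binom q2-O(q)$. We show that even its leading term is wrong:

\begin{thm}\label{main}
Let $n\ge3$ and $k\ge2$ be integers and set $q=127\cdot2^{7k-8}$. There is a variety $X$ of dimension $n$ and irregularity $q$, with ample canonical class and no irrational pencil of genus $>1$, such that $\rho_X$ is surjective and
$$h^{2,0}(X)<\binom q2-\frac{q^2}{259}.$$
\end{thm}

From this we deduce that the largest possible kernel has order of magnitude $q^2$, also for surfaces:

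\begin{thm}\label{allq}
For every integer $q\ge8128$ there exist, with irregularity $q$ and with no irrational pencil of genus $>1$:
\begin{enumerate}
\item a threefold $X$ of general type with $h^{2,0}(X)<\binom q2-2^{-23}q^2$;
\item a minimal surface $S$ of general type with $\dim\ker\rho_S>2^{-23}q^2$.
\end{enumerate}
\end{thm}

Both theorems are deduced from the study of a tower $X_k$ of compactified quotients of the $6$-dimensional ball. Theta series attached to a definite hermitian space of rank $r$ give holomorphic $r$-forms on ball quotients. This construction is due to Kazhdan \cite{Ka} and Shimura \cite{Sh} for $r=1$ and to Anderson \cite{An} in general. The product of two such $1$-forms belongs to a space of rank $2$, which has isometries that mix the two factors. Over $\Q(\sqrt{-7})$ the number $2$ is a norm, so a multiple of $(u,v)\mapsto(u+v,u-v)$ is such an isometry. It alone produces more than $q^2/259$ independent relations.

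Most of the work goes into showing that the products account for all $2$-forms. In \S\ref{sec:theta} we prove that all holomorphic $1$-forms and $2$-forms come from theta series. This was proved by Bergeron, Millson and M{\oe}glin \cite{BMM} for compact quotients and by Liu \cite{Liu} for $1$-forms. Like them we use poles of $L$-functions, and we must also treat the forms that do not vanish on the boundary. In \S\ref{sec:level} we show that at our level only one hermitian lattice of rank $2$ contributes, and that it is an orthogonal sum. Pencils are ruled out because no nonzero $1$-form vanishes on the boundary, which consists of abelian varieties.

\medskip

These results do not determine the optimal Castelnuovo--de Franchis inequality, and we have not optimized the constants. The surfaces in Theorem \ref{allq} have many $2$-forms outside the image of $\rho_S$. So we leave open whether $p_g\ge\binom q2$ holds for surfaces with $q\ge5$ and no irrational pencil of genus $>1$.

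\bigskip
\noindent{\bf Notation and conventions:} varieties are smooth, connected and projective over $\C$. An {\em irrational pencil of genus $b$} is a morphism with connected fibres onto a curve of genus $b>0$.

We set $\delta=\sqrt{-7}$, $E=\Q(\delta)$ and $\lambda=(1+\delta)/2$. The ring $\OO=\Z[\lambda]$ is principal, its units are $\pm1$, and $2=\lambda\bar\lambda$. We embed $E$ in $\Q_2$ so that $\lambda$ is a unit. We write $E^1$ for the elements of norm $1$, and $\A$, $\A_f$ for the ad\`eles and finite ad\`eles of $\Q$. All hermitian forms are denoted by $h$. Parabolic induction is normalized, and $|\cdot|$ is the norm on $\A_E^\times$.

\section{Theta forms}\label{sec:theta}

Let $V=E^7$ with the form $\mathrm{diag}(1,\dots,1,-1)$, and let $\B$ be the associated ball. The space $V$ is the sum of a hyperbolic plane and a definite space $V_0$ of dimension $5$. Up to conjugacy $U(V)$ has one proper parabolic subgroup $P$ over $\Q$, with Levi factor $E^\times\times U(V_0)$.

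Throughout, $r\in\{1,2\}$ and $s_r=3-r/2$. Let $\HH^r$ be the space of holomorphic $r$-forms on $\B$ that are invariant under some congruence subgroup of $SU(V)(\Q)$. By strong approximation, $SU(V)(\A_f)$ acts on $\HH^r$.

If $\Gamma$ is a neat congruence subgroup, the toroidal compactification $X_\Gamma$ of $\Gamma\backslash\B$ is smooth and projective, and its boundary is a disjoint union of abelian varieties (\cite{AMRT}). By \cite{Po} we have $H^0(\Omega^r_{X_\Gamma})=(\HH^r)^\Gamma$. A neighbourhood of a boundary component is a disc bundle. The average of a holomorphic form under rotation of the discs is the pull-back of its restriction to that component. Hence a form whose restriction to the boundary vanishes is a cusp form.

All forms in $\HH^r$ are square integrable (cf.\ \cite{Ma}). Indeed, let $t$ be minus the logarithm of the norm on the disc bundle. Then the invariant volume grows like $t^{-7}dt$, while a regular $r$-form has square norm $O(t^r)$.

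We extend these forms by zero to the other components of a Shimura variety of $U(V)$. They then lie in the discrete spectrum of $U(V)$, in representations whose archimedean component is the unitary lowest weight module $A_r$ with cohomology of type $(r,0)$. By \cite[VI.4]{BW}, $A_r$ is the Langlands quotient of
\begin{equation}\label{eq:standard}
\Ind_{P(\R)}^{U(6,1)}(\xi|\cdot|^{s_r}\otimes\sigma_r),
\end{equation}
where $\xi$ is a unitary character and $\sigma_r$ restricts on $SU(5)$ to $\bigwedge^r\C^5$ or its dual.

\medskip

For a hermitian space $W$ over $E$, we give $V\otimes_EW$ the symplectic form $\Tr(\delta^{-1}h\otimes h)$. Fix a character $\psi$ of $\A/\Q$ with conductor $\Z_p$ at every $p$. Let $\omega_W=\omega_{W,\infty}\otimes\omega_{W,f}$ be the Weil representation of $U(V)(\A)\times U(W)(\A)$. A vector $\Phi$ defines a theta function $\theta_\Phi(g,g')$, invariant under rational points in both variables. The action of $U(V)$ depends on a conjugate self-dual Hecke character $\mu$ of $E$, but the action of $SU(V)$ does not. We fix once and for all the analogous character for $U(W)$. The same definitions apply to $V_0$.

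If $W$ is definite and $\tau$ is an irreducible automorphic representation of $U(W)$, we denote its theta lifts by $\Theta_V(\tau)$ and $\Theta_{V_0}(\tau)$. For $\dim W=r$, the tower property (\cite{Ra}, \cite{Wu}) says that the constant term along $P$ is a map
\begin{equation}\label{eq:tower}
\Theta_V(\tau)\to\Ind_P\big(\mu|\cdot|^{-s_r}\otimes\Theta_{V_0}(\tau)\big),
\end{equation}
which is nonzero if $\Theta_{V_0}(\tau)\neq0$.

Let $W$ be definite of dimension $r$. The Fock model of $\omega_{W,\infty}$ is a polynomial ring $\C[z_{ij},w_j]$, with $1\le i\le6$ and $1\le j\le r$. The group $U(W)(\R)$ acts by a character on the $r\times r$ minors of $(z_{ij})$. We choose the sign of $\psi$ so that for positive $W$ these minors span the lowest $K$-type of a copy of $A_r|_{SU(6,1)}$ (see \cite{An}, \cite{BMM}).

\begin{defn}
Let $W$ be positive definite of dimension $r$ and let $\phi\in\omega_{W,f}$. We denote by $\theta_W(\phi)\in\HH^r$ the form whose components are the functions $\theta_{\varphi\otimes\phi}(g,1)$ on $SU(V)(\A)$, where $\varphi$ runs over the minors. A finite sum of such forms is a {\em theta form}.
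\end{defn}

The map $\theta_W$ commutes with $SU(V)(\A_f)$. The invariance of theta functions under $U(W)(\Q)$ gives a unitary character $\epsilon$ such that
\begin{equation}\label{eq:inv}
\theta_W(\gamma\phi)=\epsilon(\gamma)\theta_W(\phi),\qquad\gamma\in U(W)(\Q).
\end{equation}
For $W=E^r$ with the standard form we write $\omega_r$ and $\theta_r$. Then $\omega_2=\omega_1\otimes\omega_1$ and theta functions multiply, so
\begin{equation}\label{eq:prod}
\theta_2(\phi\otimes\phi')=\theta_1(\phi)\wedge\theta_1(\phi').
\end{equation}

\begin{lem}\label{arch}
Let $W$ be a hermitian space of dimension $\le r$.
\begin{enumerate}
\item Let $l\ge5$. If $\bigwedge^r\C^l$ or its dual occurs under $SU(l)$ in the Weil representation of $U(l)\times U(W)(\R)$, then $W$ is definite of dimension $r$.
\item If $W$ is definite of dimension $r$, every holomorphic $r$-form with components in $\Theta_V(\tau)$ is a theta form.
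\end{enumerate}
\end{lem}
\begin{proof}
We use the decomposition of the Fock model given in \cite{KV}. For $W$ of signature $(a,b)$, the highest weights that occur are, up to a constant and to duality, those with at most $a$ positive and at most $b$ negative entries. This gives (1).

For definite $W$, the Fock model is a multiplicity free sum of modules $\theta(\tau_\infty)\otimes\tau_\infty$ with $\theta(\tau_\infty)$ irreducible. These are lowest weight modules if $W$ is positive, and highest weight modules if $W$ is negative. The extremal $K$-type of $\theta(\tau_\infty)$ is given on $SU(6)$ by the positive entries of the weight of $\tau_\infty$, normalized to be zero on the constants. So $A_r$ occurs only for positive $W$, and only in the summand that contains the minors. On that summand, the integral defining the lift is a finite sum over double cosets in $U(W)(\A_f)$. This gives (2).
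\end{proof}

We need three results on automorphic representations. In the first two, $\pi$ is an irreducible cuspidal representation of $U(V)$ with $\pi_\infty=A_r$. We write $L^\Sigma$ for an $L$-function with the factors in a large finite set $\Sigma$ removed.
\begin{itemize}
\item[(A)] There are conjugate self-dual cuspidal representations $\Pi_i$ of $GL_{n_i}(\A_E)$ and integers $d_i\ge1$, with $\sum n_id_i=7$, such that for every Hecke character $\chi$
$$L^\Sigma(s,\pi\times\chi)=\prod_i\prod_{j=0}^{d_i-1}L^\Sigma\Big(s-\frac{d_i-1}2+j,\ \Pi_i\otimes\chi\Big).$$
This is \cite[Thm.~A.1]{Shin}, applied to an extension of $\pi$ to the similitude group, together with \cite{MW1}.
\item[(B)] The complete function $L(s,\pi\times\chi)$ is entire, unless $\chi$ is conjugate self-dual up to a power of $|\cdot|$. Its local factors have no zeros and are compatible with the Langlands classification (\cite[Thms.~5.2 and 9.1]{Ya}).
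\item[(C)] Let $\sigma$ be an irreducible cuspidal representation of $U(V')$, where $\dim V'=m$. Let $\mu$ be a unitary Hecke character trivial on $\R_{>0}$, and let $s_0>1$. Suppose that $s_0$ is a pole of $L^\Sigma(s,\sigma\times\mu^{-1})$, or of an Eisenstein series induced from $\mu|\cdot|^s\otimes\sigma$. Then $\mu$ is conjugate self-dual, and for some $W$ of dimension $\le m+1-2s_0$ the theta functions formed with $\mu$ are not all orthogonal to $\sigma$ (\cite{JW}, \cite[Thm.~B.4]{Liu}). If this $W$ is anisotropic, then $\sigma=\Theta_{V'}(\tau)$ for an irreducible $\tau$ (\cite{Wu}).
\end{itemize}

\begin{prop}\label{span}
For $r=1,2$, every element of $\HH^r$ is a theta form.
\end{prop}
\begin{proof}
We begin with cusp forms. Let $\pi$ be cuspidal with $\pi_\infty=A_r$. By \eqref{eq:standard} there is a unitary character $\chi_\infty$ of $\C^\times$ such that $L(s,A_r\times\chi_\infty)$ contains the factor $\Gamma(s-s_r)$, and so has a pole at $s_r$. Let $\chi$ be any unitary Hecke character with this infinite component that is ramified at $\lambda$ and unramified at $\bar\lambda$. By (B) the complete $L$-function is entire, so
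$$L^\Sigma(s_r,\pi\times\chi)=0.$$

The functions $L^\Sigma(s,\Pi_i\otimes\chi)$ have no zeros with $\operatorname{Re}s\ge1$ (\cite{JS}). So (A) gives an index $i$ with $s_r-(d_i-1)/2<1$, that is, $d_i\ge6-r\ge4$. This index is unique, and $n_i=1$. Write $d=d_i$ and $\nu=\Pi_i$.

If $d=6-r$, the only factor that can vanish is $L^\Sigma(1/2,\nu\chi)$. It must then vanish for every $\chi$ as above. But by Rohrlich's theorem \cite{Ro}, this value becomes nonzero after multiplying $\chi$ by a suitable character of finite order unramified above $2$. Hence $d\ge7-r$.

By (A), the function $L^\Sigma(s,\pi\times\nu^{-1})$ has a pole at $(d+1)/2$. So (C) provides a space $W$ of dimension $\le7-d\le r$. Lemma \ref{arch}(1), applied with $l=6$ to the lowest $K$-type of $A_r$, shows that $W$ is definite of dimension $r$. Thus $\pi=\Theta_V(\tau)$, and its holomorphic forms are theta forms by Lemma \ref{arch}(2).

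\smallskip

By Langlands' theory (\cite{MW2}), the rest of the discrete spectrum is spanned by spaces $R$ of residues, at points $s>0$, of the Eisenstein series attached to
$$I(s)=\Ind_P(\mu|\cdot|^s\otimes\sigma).$$
Here $\mu$ is unitary and trivial on $\R_{>0}$, and $\sigma$ is an irreducible automorphic representation of the anisotropic group $U(V_0)$. Each $R$ is a semisimple quotient of $I(s)$.

Suppose that $R$ contains a nonzero holomorphic $r$-form. By uniqueness of Langlands data, $s=s_r$ and $\sigma_\infty=\sigma_r$. By (C) with $m=5$ and Lemma \ref{arch}(1) with $l=5$, we get $\sigma=\Theta_{V_0}(\tau)$ for a definite $W$ of dimension $r$. The constant terms of $R$ form a nonzero semisimple submodule of $I(-s_r)$. By \eqref{eq:tower}, those of $\Theta_V(\tau)$ form another nonzero submodule.

We claim that the second contains the first. At every place $v$ the representation $\sigma_v$ is unitary. Its Langlands exponents are therefore bounded by those of the trivial representation, and so are at most $2\le s_r$. It follows that $I(s_r)_v$ is a quotient of a standard module. (If an exponent equals $s_r$, use the irreducibility of unitary induction for general linear groups.) The same holds for the contragredient data, so $I(-s_r)_v$ has a unique irreducible submodule. The constant terms of $R$ form the restricted tensor product of these submodules, and every nonzero submodule of $I(-s_r)$ contains it. This proves the claim.

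At infinity $\Theta_V(\tau)$ is a multiple of one irreducible module, which by the claim is $A_r$. So every holomorphic form in $R$ has the same constant term as a holomorphic form in $\Theta_V(\tau)$. The latter is a theta form by Lemma \ref{arch}(2). The difference is a cusp form, which we have already treated.
\end{proof}

\begin{prop}\label{nocusp}
Let $\phi\in\omega_{1,f}$. If $\theta_1(\phi)$ is a cusp form, then $\phi$ lies in the span of the vectors $t\phi'-\epsilon(t)\phi'$, with $t\in E^1$ and $\phi'\in\omega_{1,f}$. In particular, this span is $\ker\theta_1$, and the image of $\theta_1$ contains no nonzero cusp form.
\end{prop}
\begin{proof}
Since $E^1\backslash U(1)(\A_f)$ is compact, the quotient of $\omega_{1,f}$ by this span is a direct sum $\bigoplus\omega_{1,f}[\chi]$, over the characters $\chi$ of $U(1)(\A_f)$ that extend $\epsilon$. The summands are irreducible under $U(V)(\A_f)$: see \cite[Ch.~3]{MVW} at nonsplit primes, while at split primes they are unitary degenerate principal series. They have distinct central characters.

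View each $\chi$ as an automorphic character, with the infinite component given by the minors. All its local lifts to $U(V_0)$ are nonzero. Indeed $V_0$ is isotropic at each prime, and at infinity $\chi$ occurs in the linear polynomials. Since $\dim V_0>2$, the Rallis inner product formula holds with an absolutely convergent Euler product, and it gives $\Theta_{V_0}(\chi)\ne0$ (\cite{Li}). By \eqref{eq:tower}, the constant term map is nonzero on each summand, and so it is injective on their sum.

It remains to pass to $SU(V)$. By Hilbert's Theorem 90, $U(V)(\A)=\A_E^\times\cdot SU(V)(\A)$, where $\A_E^\times$ lies in the Levi factor. By \eqref{eq:tower}, left translation by $\A_E^\times$ acts on constant terms by a character. So a constant term that vanishes on $SU(V)(\A)$ is zero.
\end{proof}

\section{Forms of level $2^k$}\label{sec:level}

Let $L=\OO^7\subset V$ and fix $k\ge2$. We define $K=\prod K_p\subset SU(V)(\A_f)$ as follows:
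\begin{itemize}
\item $K_2$ is the principal congruence subgroup of level $2^k$ in $SL_7(\Z_2)$;
\item $K_7\subset SU(L_7)$ is the preimage, under reduction modulo $\delta$, of the commutator subgroup of $SO_7(\F_7)$;
\item $K_p=SU(L_p)$ for all other $p$.
\end{itemize}
The group $\Gamma=K\cap SU(V)(\Q)$ is neat, and we set $X_k=X_\Gamma$.

Let $p$ be odd and let $M\subset W_p$ be a self-dual lattice. Then $L_p\otimes M$ is self-dual for the symplectic form. As a subgroup of the Heisenberg group it fixes a unique line $\C\phi^0_p$ in $\omega_{W,p}$. The group $K_p$ acts on this line by a character of order $\le2$. That character is trivial, because $K_p$ is an extension of a perfect group by a pro-$p$ group.

For split $p$ we have $\omega_{W,p}=\Sc(M_{7\times r}(\Q_p))$. Here $SL_7$ acts by left multiplication, and $GL_r$ acts by right multiplication up to a character. Let $\Sc_{p,j}$ be the subspace of functions on $M_{7\times r}(\Z_p/p^j)$, extended by zero. Thus $\Sc_{p,0}=\C\phi_p^0$.

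The next lemma is a variant of Howe's description of spherical vectors (cf.\ \cite[Ch.~5]{MVW}).

\begin{lem}\label{local}
Let $W$ have dimension $r$.
\begin{enumerate}
\item Let $p$ be nonsplit with $W_p$ anisotropic, and let $M=\{w:h(w,w)\in\Z_p\}$. Then $\omega_{W,p}^{K_p}=\C\phi_p^0$ if $M$ is self-dual, and $\omega_{W,p}^{K_p}=0$ otherwise.
\item Let $p$ be inert with $W_p$ hyperbolic. Then $\omega_{W,p}^{K_p}$ is spanned by the $U(W_p)$-translates of $\phi^0_p$.
\item Let $p$ be split. Then $\omega_{W,p}^{K_p}$ is spanned by the $U(W_p)$-translates of $\phi_p^0$ if $p$ is odd, and of $\Sc_{2,k}$ if $p=2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The prime $p$ is odd. Diagonalizing $h$ shows that $M$ is a lattice contained in its hermitian dual $M^*$. Let $e\in L_p$ be primitive and isotropic, and choose an isotropic $f\in L_p$ with $h(e,f)=1$. In the corresponding mixed model, $\omega_{W,p}$ consists of vector valued Schwartz functions of $w\in W_p$. The transvection $x\mapsto x+b\delta h(x,e)e$ acts as multiplication by $\psi(\pm b\,h(w,w))$. The Heisenberg element $e\otimes w'$ acts as multiplication by $\psi(\pm\Tr\delta^{-1}h(w',w))$.

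For $b\in\Z_p$ these transvections lie in $K_p$. So an invariant vector $\phi$ is supported on $M$, and hence is fixed by $e\otimes M^*$. The vectors $e$ span $L_p$, since $L_p$ has a hyperbolic plane as a summand. Thus $\phi$ is fixed by $L_p\otimes M^*$. If $\phi\neq0$, the symplectic form must be integral on this lattice. Then $M^*=M$ and $\phi\in\C\phi^0_p$.

\smallskip

(2) Here $\omega_{W,p}=\Sc(V_p)$, the group $SU(V_p)$ acts linearly, and $\phi^0_p$ is the characteristic function of $L_p$. Up to scalars, $U(W_p)$ contains the dilations and the multiplications by $\psi(b\,h(x,x))$, $b\in\Q_p$. By Witt's theorem and Hensel's lemma, $K_p$ is transitive on primitive vectors of given length. So an invariant function is constant near $0$, and on each shell $p^jL_p\setminus p^{j+1}L_p$ it is a locally constant function of $h(x,x)$. Fourier expansion in $h(x,x)$ gives the result.

\smallskip

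(3) Let $j\ge1$, and let $\phi$ be invariant under the principal congruence subgroup of level $p^j$. We show that $\phi$ lies in the span $\mathcal T$ of the translates of $\Sc_{p,j}$. We may assume $\phi(0)=0$.

A matrix of rank $r$ can be moved by $GL_r(\Q_p)$ to an integral matrix $x$ whose columns are independent modulo $p$. The orbit of $x$ is $x+p^jM_{7\times r}(\Z_p)$. So $\mathcal T$ contains all invariant functions supported in rank $r$. This settles $r=1$.

For $r=2$, the matrices of rank $1$ are $(u,tu)$ with $t\in\Z_p$, and $(tu,u)$ with $t\in p\Z_p$. For $u_0$ primitive, $\mathcal T$ contains the characteristic function of
$$\{(u,v):u\in p^i(u_0+p^j\Z_p^7),\ v\in t_0u+p^{i+N}\Z_p^7\}.$$
This set meets the rank $1$ locus in the pairs $(u,tu)$ with $u$ in a given orbit and $t\equiv t_0\bmod p^N$. The same holds with the columns exchanged. So an element of $\mathcal T$ agrees with $\phi$ in rank $\le1$, and therefore $\phi\in\mathcal T$.

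For $p=2$ we are done. For odd $p$, take $j=1$ and average over $K_p$. An $SL_7(\F_p)$-invariant function of $x\in M_{7\times r}(\F_p)$ depends only on $\ker x$. It is therefore a combination of characteristic functions of sets $\{x:\ker x\supset N\}$, and these are multiples of translates of $\phi^0_p$.
\end{proof}

From now on we identify a function $\phi$ on $M_{7\times r}(\Q_2)$ with the vector $\phi\otimes\bigotimes_{p\ne2}\phi_p^0$ of $\omega_{r,f}$, where the $\phi^0_p$ come from the lattice $\OO^r$.

\begin{cor}\label{onto}
We have $H^0(\Omega^r_{X_k})=\theta_r(\Sc_{2,k})$ for $r=1,2$. In particular, $\rho_{X_k}$ is surjective.
\end{cor}
\begin{proof}
By Proposition \ref{span} and averaging over $K$, the space $H^0(\Omega^r_{X_k})$ is the sum of the $\theta_W(\omega_{W,f}^K)$, with $W$ positive definite. If $\omega_{W,f}^K\ne0$, Lemma \ref{local} shows that $W$ has a self-dual lattice at every inert prime. So $\det W$ is a local norm at all places other than $7$, and by reciprocity also at $7$. Hence $W\cong E^r$.

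Since $-1$ is not a square modulo $7$, the space $W_7$ is anisotropic, with $M=\OO_7^r$. By Lemma \ref{local}, $\omega_{r,f}^K$ is then spanned by the $U(W)(\A_f)$-translates of $\Sc_{2,k}$.

Next, every self-dual $\OO$-lattice in $W$ has an orthonormal basis (cf.\ \cite{HN}). For $r=1$ this holds because $\OO$ is principal. For $r=2$, the integer valued quaternary form $h(w,w)$ has determinant $(7/4)^2$. The Hermite constant in dimension $4$ is $\sqrt2$, so the minimum of this form is at most $\sqrt{7/2}<2$. Thus there is a vector of length $1$, and it splits off.

So every element of $U(W)(\A_f)$ has the form $\gamma\kappa$, where $\gamma$ is rational and $\kappa$ stabilizes $\OO^r\otimes\widehat\Z$. The element $\kappa$ preserves $\Sc_{2,k}$, and by \eqref{eq:inv} the element $\gamma$ changes $\theta_r$ only by a scalar. This proves the first statement. The second follows from \eqref{eq:prod}.
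\end{proof}

Let $\PP$ be the space of functions on $\Z_2^7\setminus2\Z_2^7$ that depend only on the class modulo $2^k$. Let $\PP^+$ and $\PP^-$ be its even and odd parts.

\begin{cor}\label{q}
There is a sign $\varepsilon$ such that $\theta_1$ vanishes on $\PP^{-\varepsilon}$ and maps $\PP^\varepsilon$ isomorphically onto $H^0(\Omega^1_{X_k})$. Hence $q(X_k)=127\cdot2^{7k-8}$.
\end{cor}
\begin{proof}
By Corollary \ref{onto} and Proposition \ref{nocusp}, $H^0(\Omega^1_{X_k})$ is the quotient of $\omega_{1,f}^K$ by the relations \eqref{eq:inv}. For odd nonsplit $p$, the space $\omega_{1,p}^{K_p}$ is a line. For odd split $p$, it has as a basis the characteristic functions of the $p^j\Z_p^7$, $j\in\Z$. Since $\OO$ is principal, $E^1$ permutes transitively the lines spanned by products of these basis vectors. The stabilizer is generated by $-1$ and $t=\bar\lambda/\lambda$.

So $H^0(\Omega^1_{X_k})$ is the quotient of $\Sc(\Q_2^7)^{K_2}$ by relations
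$$\phi(-x)\equiv\varepsilon\phi(x),\qquad\phi(x/t)\equiv c\,\phi(x).$$
Here $t$ is a uniformizer of $\Q_2$, and $|c|=2^{-7/2}$ because the Weil representation is unitary.

As a module over the group ring of $t^{\Z}$, the space $\Sc(\Q_2^7)^{K_2}$ is freely generated by $\mathbf 1_{\Z_2^7}$ and a basis of the functions of mean zero in $\PP$. The constant function $1$ in $\PP$ is congruent to $(1-c)\mathbf 1_{\Z_2^7}$, and $c\ne1$. So $\PP$ maps isomorphically onto the quotient by the second relation. Finally $\dim\PP=127\cdot2^{7k-7}$, and $-1$ acts freely on primitive vectors modulo $2^k$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{allq}}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollaries \ref{onto} and \ref{q}, the variety $X_k$ has irregularity $q=127\cdot2^{7k-8}$ and $\rho_{X_k}$ is surjective.

Suppose that $f\colon X_k\to B$ is an irrational pencil of genus $>1$. The boundary components are abelian varieties, so $f$ contracts them. The pull-back of a nonzero $1$-form on $B$ is then a nonzero cusp form. This contradicts Corollary \ref{onto} and Proposition \ref{nocusp}. So $X_k$ has no such pencil.

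\smallskip

We now construct the relations. View $\PP\otimes\PP$ as a space of functions of $(u,v)\in\Lambda:=\Z_2^7\oplus\Z_2^7$. Let $D$ be the group of order $8$ generated by the sign changes of $u$ and $v$ and by their exchange. Then $\bigwedge^2\PP^\varepsilon$ is the eigenspace in $\PP\otimes\PP$ of a character $\eta$ of $D$. Let $e_\eta$ be the projector onto it. By \eqref{eq:prod} and Corollary \ref{q}, we have $\theta_2=\theta_2\circ e_\eta$ on $\PP\otimes\PP$, and $\rho_{X_k}$ is the restriction of $\theta_2$ to $\bigwedge^2\PP^\varepsilon$.

Since $\lambda\bar\lambda=2$, the matrix
$$\gamma=\frac1\lambda\begin{pmatrix}1&1\\1&-1\end{pmatrix}$$
is unitary. It preserves $\OO_p^2$, and hence the line $\C\phi_p^0$, for every odd $p$. Set $\phi^\gamma(x)=\phi(x\gamma^{-1})$. By \eqref{eq:inv} there is a constant $a\ne0$ such that
\begin{equation}\label{eq:rel}
\theta_2(\phi-a\phi^\gamma)=0\qquad\text{for all }\phi\in\Sc(M_{7\times2}(\Q_2)).
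\end{equation}
As $\lambda$ is a unit in $\Q_2$, we have
$$\Lambda':=\Lambda\gamma=\{(u,v)\in\Lambda:u\equiv v\bmod2\},\qquad\Lambda'\gamma=2\Lambda.$$

Let $Z\subset\Lambda$ be the set of pairs that are linearly independent modulo $2$. Both $Z$ and $\Lambda'$ are stable under $D$, and they are disjoint. Let $N$ be the space of $\eta$-eigenfunctions that are supported on $Z$ and invariant under translation by $2^{k-1}\Lambda'$. Since $2^k\Lambda\subset2^{k-1}\Lambda'$, we have $N\subset\bigwedge^2\PP^\varepsilon$.

Let $\phi\in N$. The function $\phi^\gamma$ is invariant under $2^{k-1}\Lambda'\gamma=2^k\Lambda$. It is supported on $Z\gamma$, which lies in $\Lambda'$ and consists of pairs of primitive vectors. So $\phi^\gamma\in\PP\otimes\PP$, and \eqref{eq:rel} gives
$$\phi-a\,e_\eta(\phi^\gamma)\in\ker\rho_{X_k}.$$
The restriction of this function to $Z$ is $\phi$. Hence $\dim\ker\rho_{X_k}\ge\dim N$.

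The set $Z/2^{k-1}\Lambda'$ has $127\cdot126\cdot2^{14(k-1)-7}$ elements, and we check that $D$ acts freely on it. An element that exchanges the columns moves every pair of $Z$ modulo $2$. A nontrivial sign change moves $(u,v)$ by $2(u,0)$, $2(0,v)$ or $2(u,v)$, and none of these lies in $2\Lambda'$. Therefore
\begin{equation}\label{eq:ker}
\dim\ker\rho_{X_k}\ge127\cdot126\cdot2^{14k-24}=\frac{63}{16256}\,q^2>\frac{q^2}{259}.
\end{equation}
Since $\rho_{X_k}$ is surjective, $h^{2,0}(X_k)<\binom q2-q^2/259$.

\smallskip

Finally, let $X\subset X_k\times\mathbb P^n$ be a smooth $n$-dimensional complete intersection of sufficiently ample divisors. Then $K_X$ is ample. Since $n\ge3$, the Lefschetz theorem identifies $\rho_X$ with $\rho_{X_k}$. Its kernel contains no nonzero decomposable tensor, so $X$ has no irrational pencil of genus $>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allq}]
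We have $q(X_2)=8128$ and $q(X_{k+1})=2^7q(X_k)$. Choose $k$ with $q(X_k)\le q<2^7q(X_k)$. Let $A$ be an abelian variety of dimension $q-q(X_k)$, and set $Y=X_k\times A$. A map from $Y$ to a curve of genus $>1$ factors through $X_k$, so it is constant. By the K\"unneth formula, $\rho_Y$ is surjective and has the same kernel as $\rho_{X_k}$. By \eqref{eq:ker},
$$\dim\ker\rho_Y>\frac{q^2}{259\cdot2^{14}}>2^{-23}q^2.$$

Let $X$ and $S$ be smooth complete intersections of sufficiently ample divisors in $Y$, of dimensions $3$ and $2$. Both have ample canonical class. Restriction from $Y$ is an isomorphism on $1$-forms in both cases. On $2$-forms it is an isomorphism for $X$ and is injective for $S$. So $h^{2,0}(X)=h^{2,0}(Y)$, and $\rho_X$ and $\rho_S$ have the same kernel as $\rho_Y$. In particular, neither $X$ nor $S$ has an irrational pencil of genus $>1$.
\end{proof}

\end{document}
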